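\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\sfb{\mathsf{b}}
\newcommand\wt{\widetilde}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf\LARGE The embedding conjecture for open Riemann surfaces fails in the ball of $\C^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We show that every open orientable surface of infinite genus has a complex structure with which it is a complete properly embedded curve in the ball of $\C^3$, and a complete properly immersed curve in the ball of $\C^2$, but admits no bounded injective holomorphic map into $\C^2$. Thus the analogue for the ball of the Forster--Bell--Narasimhan conjecture is false. There are similar obstructions for maps into arbitrary Stein surfaces, for hypersurfaces of any dimension, and for maps into $\C^2$ with any prescribed bound on the growth of one component.

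\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surfaces, holomorphic embeddings, complete bounded submanifolds.

\vspace*{0.1cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 32H02, 32C22, 30F20.
}
\end{quote}

\section{Introduction}\label{sec:intro}

Yang asked in 1977 whether a bounded complex submanifold of a complex Euclidean space can be {\em complete}, meaning that all its divergent paths have infinite Euclidean length \cite{Yang}. The history of this question is told in \cite{Survey}. We are concerned with curves, and we write $\B_d$ for the open unit ball of $\C^d$ and $\D=\B_1$.

The first complete bounded curves were the discs of Jones \cite{Jones}. Alarc\'on and Forstneri\v c \cite{AF13} proved that every bordered Riemann surface admits a complete proper holomorphic immersion into $\B_2$ and a complete proper holomorphic embedding into $\B_3$. Embedded examples in $\B_2$ are harder to find, because double points of plane curves survive perturbation. They were obtained by Alarc\'on and L\'opez \cite{AL16} and by Globevnik \cite{Globevnik}, and then with any finite topology by Alarc\'on, Globevnik, and L\'opez \cite{AGL}. Finally, Alarc\'on and Globevnik \cite{AG} showed that every open connected orientable surface has {\em some} complex structure with which it is a complete properly embedded curve in $\B_2$. They went on to ask about prescribing the complex structure \cite[Problem 1.5]{AG}.

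Behind that question lies the conjecture of Forster \cite{Forster} and of Bell and Narasimhan \cite{BN} that every open Riemann surface embeds properly in $\C^2$. Equivalently, every closed smooth curve in $\C^d$ should be biholomorphic to one in $\C^2$. The conjecture is known in many cases; see \cite{CF,FW,AF24} and \cite[Sections 9.10--9.11]{Book}. Its natural counterpart for the ball reads as follows.

\begin{problem}\label{pr:ball}
Let $M$ be a complete closed complex curve in $\B_d$ for some $d\ge3$. Is $M$ biholomorphic to a complete closed complex curve in $\B_2$? Does it at least admit a bounded injective holomorphic map into $\C^2$?
\end{problem}

The hypothesis excludes the classical obstacles to a bounded embedding, such as parabolicity or the failure of bounded holomorphic functions to separate points. By \cite{AG} there is no topological obstacle either, and a generic linear projection always gives a bounded injective immersion into $\C^3$. Our main theorem answers both questions in the negative.

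\begin{theorem}\label{th:main}
Every open connected orientable surface of infinite genus has a complex structure such that the resulting Riemann surface $M$ satisfies the following conditions.
\begin{enumerate}[\rm (i)]
\item $M$ admits a complete proper holomorphic embedding into $\B_3$ and a complete proper holomorphic immersion into $\B_2$.
\item If a holomorphic map $(z,w)\colon M\to\C^2$ is injective outside a compact set, then each of the functions $z$ and $w$ omits at most one complex value. In particular, neither is bounded.
\item If $m\ge0$ and $X$ is a Stein manifold of dimension $m+2$, then no injective holomorphic map $M\times\D^m\to X$ has relatively compact image.
\end{enumerate}
\end{theorem}

So the complex structure in the theorem of Alarc\'on and Globevnik cannot be prescribed, even among those which occur for complete immersed curves in $\B_2$. To our knowledge, this is the first example in which a Riemann surface embeds in $\B_3$ and is shown not to embed in $\B_2$. Taking $M\times\D^{n-1}$, and using the complete curves of \cite{AG} for the first two assertions below, we obtain an example in every dimension.

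\begin{corollary}\label{co:main}
For every $n\ge1$ there is an $n$-dimensional Stein manifold with trivial tangent bundle which is diffeomorphic to a closed complex hypersurface of $\B_2\times\D^{n-1}$, is biholomorphic to a complete bounded submanifold of $\C^{2n+1}$ and to a closed submanifold of $\B_3\times\D^{n-1}$, but is not biholomorphic to any bounded complex hypersurface in $\C^{n+1}$.
\end{corollary}

The same obstruction says something about the conjecture in $\C^2$ itself: no solution of it can come with a growth estimate of the following kind, even for one of the two components.

\begin{theorem}\label{th:growth}
For every continuous function $\Theta\colon\C\to(0,+\infty)$ there is a connected three-sheeted branched covering $\pi\colon M\to\C$ such that, for every injective holomorphic map $(z,w)\colon M\to\C^2$, both $z/(\Theta\circ\pi)$ and $w/(\Theta\circ\pi)$ are unbounded.
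\end{theorem}

The number three is sharp, since a connected two-sheeted covering of $\C$ embeds as a curve $w^2=h(z)$ with $z=\pi$.

Our proofs combine two known phenomena. The first, due to Myrberg \cite{Myrberg}, is that bounded holomorphic functions cannot distinguish the sheets of a covering with too many branch points; see also Hayashi and Nakai \cite{HN}. The second is that the shape of a triangle of distinct points in $\C$ varies in a hyperbolic curve. Hyperbolicity of this kind is the familiar reason why the embedding method of Eliashberg and Gromov \cite{EG}, which fixes some components in advance, breaks down for curves; see \cite{CF} and \cite[Section 9.10]{Book}. We use the second phenomenon to find a three-sheeted covering of the disc whose projection is far from every component of an injective map into $\C^2$. We then use the first to force {\em every} nonconstant bounded function to imitate that projection somewhere. These coverings can be inserted, at no cost, into a recursive construction of complete curves modelled on that of \cite{AG}.

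We do not settle the Forster--Bell--Narasimhan conjecture in $\C^2$: we do not know whether the surfaces in Theorems \ref{th:main} and \ref{th:growth} embed there. Our method also says nothing about bordered Riemann surfaces, for which a negative answer to the second question in Problem \ref{pr:ball} would disprove that conjecture.

\begin{problem}
Does Problem \ref{pr:ball} have a counterexample of finite genus? Does it have one which embeds properly in $\C^2$?
\end{problem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and recalls two known results. Section \ref{sec:obs} contains the obstruction (Proposition \ref{pr:obs}) and the proof of Theorem \ref{th:growth}. Theorem \ref{th:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\D(a,r)=\{x\in\C\colon |x-a|<r\}$. A compact bordered Riemann surface $N$, with interior $\mathring N$ and boundary $\sfb N$, is regarded as a connected smoothly bounded domain in an open Riemann surface. A map is holomorphic on $N$ if it is holomorphic near $N$. A {\em collar extension} of $N$ is a compact bordered surface $N^+$ such that $N\subset\mathring N^+$ and $N^+\setminus\mathring N$ is a disjoint union of closed annuli. The interior of such an $N^+$ is an {\em open collar neighbourhood} of $N$.

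\subsection{Labyrinths and proper maps}

A {\em tangent ball} with centre $\zeta\in\C^d\setminus\{0\}$ is a closed ball centred at $\zeta$ in the real hyperplane $H_\zeta$ that touches the sphere of radius $|\zeta|$ at $\zeta$. Following \cite{AGL}, a finite family of pairwise disjoint tangent balls is {\em tidy} if balls with centres of equal norm have equal radii, and if a ball with centre $\zeta$ lies in $|\zeta'|\B_d$ whenever $\zeta'$ is a centre with $|\zeta'|>|\zeta|$.

\begin{lemma}[{\cite[Lemma 2.4]{AGL}}]\label{lem:lab}
Given $d\ge2$ and $0<s<s'<1$, there is a finite tidy family of tangent balls, with union $\Lambda\subset s'\B_d\setminus s\overline\B_d$, such that every path in $s'\overline\B_d\setminus(s\B_d\cup\Lambda)$ joining the two boundary spheres has length at least $2$.
\end{lemma}

For $0<r\le s$ the set $r\overline\B_d\cup\Lambda$ is polynomially convex. To see this, order the tangent balls by increasing norm of their centres. The one with centre $\zeta$ and radius $\rho$ is the intersection of $H_\zeta$ with the closed ball of radius $(|\zeta|^2+\rho^2)^{1/2}$ about the origin. The earlier ones lie in this closed ball, so they miss $H_\zeta$. They therefore lie, as does $r\overline\B_d$, in the open half-space bounded by $H_\zeta$ that contains the origin. Kallin's lemma (see \cite[Section 1.6]{Stout}) now applies inductively.

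We also need the following special case of a theorem of Forstneri\v c and Ritter \cite[Theorem 15]{FR}; see also \cite[Theorem 1.1]{F19}.

\begin{lemma}\label{lem:FR}
Let $R$ be an open Riemann surface, $N\subset R$ a holomorphically convex compact domain, and $L\subset\C^d$ $(d\ge2)$ a compact polynomially convex set. Every holomorphic map $F\colon R\to\C^d$ with $F(R\setminus\mathring N)\cap L=\emptyset$ can be approximated uniformly on $N$ by proper holomorphic maps $\wt F\colon R\to\C^d$ with $\wt F(R\setminus\mathring N)\cap L=\emptyset$.
\end{lemma}

\subsection{Slit coverings}\label{ss:slit}

Let $\Omega\subset\C$ be a domain. Take a locally finite family of pairwise disjoint compact segments in $\Omega$, called {\em slits}, each labelled $(12)$ or $(13)$. Consider three copies of $\Omega$, called sheets $1$, $2$, and $3$. Along each slit, cut the two sheets named by its label and glue them crosswise. We obtain a Riemann surface with a proper three-sheeted holomorphic map onto $\Omega$, which we always denote by $\pi$. This {\em slit covering} has one simple ramification point over each endpoint of a slit, and no others.

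Let $\wt\Omega$ be the Riemann surface of ordered triples $(p_1,p_2,p_3)$ of distinct points lying in one fibre of $\pi$. It is an unbranched covering of $\Omega$ minus the endpoints, and the symmetric group $\mathfrak S_3$ acts on it by permuting the entries. If both labels occur, the monodromy group contains $(12)$ and $(13)$, and so equals $\mathfrak S_3$. In that case the slit covering and $\wt\Omega$ are connected.

\section{The obstruction}\label{sec:obs}

\subsection{A projection that is far from every coordinate}

\begin{lemma}\label{lem:test}
There are a slit covering $\pi\colon T\to\D$, having finitely many slits with both labels occurring, and a number $\eta>0$, such that no injective holomorphic map $(z,w)\colon T\to\C^2$ satisfies $|z-\pi|<\eta$ on $T$.
\end{lemma}

\begin{proof}
Let $J=[\frac12,\frac34]$ have label $(13)$, and let $I_i=4^{-i}J$, $i\in\N$, have label $(12)$. Let $T_k\to\D$ be the covering with slits $J,I_1,\ldots,I_k$. If the lemma is false, then for every $k\in\N$ there is an injective holomorphic map $(z_k,w_k)\colon T_k\to\C^2$ with $|z_k-\pi|<1/k$.

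The annulus $\Omega=\{\frac1{16}<|x|<1\}$ contains $J$ and $I_1$ and misses the other slits. Hence the part of $T_k$ over $\Omega$ is independent of $k$, and the associated surface $\wt\Omega$ is connected. Let $p$ be an unramified point over $\Omega$. By Rouch\'e's theorem, for large $k$ there is a unique point $\tau_k(p)$ near $p$ with $z_k(\tau_k(p))=\pi(p)$. This holds locally uniformly in $p$, and the maps $\tau_k$ are holomorphic and converge to the identity. For $(p_1,p_2,p_3)\in\wt\Omega$ put $v_i=w_k(\tau_k(p_i))$ and
\[
	\lambda_k(p_1,p_2,p_3)=\frac{v_1-v_3}{v_2-v_3}.
\]
The three points $\tau_k(p_i)$ are distinct and $z_k$ takes the same value at them, so $v_1,v_2,v_3$ are distinct. Thus, on any relatively compact open subset of $\wt\Omega$, the function $\lambda_k$ is defined for large $k$, is holomorphic, and omits $0$ and $1$.

By the theorems of Montel and Hurwitz, we may pass to a subsequence converging locally uniformly to a map $\lambda$ which either has values in $\C\setminus\{0,1\}$ or is one of the constants $0,1,\infty$. Exchanging $p_1$ with $p_2$ turns $\lambda_k$ into $1/\lambda_k$, and exchanging $p_2$ with $p_3$ turns it into $1-\lambda_k$. The limit has the same symmetries, and no constant has both. Therefore
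\begin{equation}\label{eq:lambda}
	\lambda(\wt\Omega)\subset\C\setminus\{0,1\}.
\end{equation}

The part of $T_k$ over $\overline{\D(0,\frac25)}$ is the disjoint union of a two-sheeted covering $Y_k$, made of sheets $1$ and $2$, and a disc in sheet $3$. Let $k>15$ and $|y|<\frac13$. By Rouch\'e's theorem, the equation $z_k=y$ has two solutions $q_1,q_2$ in $Y_k$, counted with multiplicity, and one solution $q_3$ in that disc. Set
\[
	g_k(y)=\frac{(w_k(q_1)-w_k(q_2))^2}{(w_k(q_1)-w_k(q_3))\,(w_k(q_2)-w_k(q_3))}.
\]
The numerator and the denominator are symmetric in $q_1$ and $q_2$, so they are holomorphic in $y$. The denominator has no zeros, because $(z_k,w_k)$ is injective. Hence $g_k$ is holomorphic on $\D(0,\frac13)$.

On the circle $|y|=\frac14$ we have $g_k=(\lambda_k-1)^2/\lambda_k$ for large $k$, where $\lambda_k$ is evaluated at the points over $y$ in sheets $1,2,3$. By \eqref{eq:lambda} and the maximum principle, $g_k$ converges uniformly on $\overline{\D(0,\frac14)}$ to a function $g$ which is holomorphic in the interior and has no zeros on the boundary.

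Let $b$ be an endpoint of some $I_i$. The ramification point over $b$ has a neighbourhood, independent of $k\ge i$, on which $\pi=b+t^2$ in a local coordinate $t$. By Hurwitz's theorem, $z_k$ has a critical point there for large $k$, with critical value $y_k\to b$. For $y=y_k$ we have $q_1=q_2$, so $g_k(y_k)=0$, and hence $g(b)=0$. The endpoints accumulate at $0$, so $g\equiv0$. This is a contradiction.
\end{proof}

\subsection{Forcing the first component}

Fix $T$ and $\eta$ as in Lemma \ref{lem:test}. The discs
\[
	U_j=\D(4^{-j},16^{-j}),\qquad j\in\N,
\]
have pairwise disjoint closures contained in $\D(0,\frac12)\setminus\{0\}$. Place in each $U_j$ a copy of the labelled slits of $T$, using the map $x\mapsto4^{-j}+16^{-j}x$. For $k\ge0$ let $S_k\to\D$ be the covering defined by the slits in $U_1,\ldots,U_k$. Thus $S_0$ consists of three disjoint discs. Let $S_\infty\to\D\setminus\{0\}$ be the covering defined by all the slits. Every relatively compact open subset of $S_\infty$ is naturally an open subset of $S_k$ for all large $k$.

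The next lemma is Myrberg's argument \cite{Myrberg}.

\begin{lemma}\label{lem:Myrberg}
If a holomorphic function $h$ on $S_\infty$ is bounded over $\D(0,\frac12)\setminus\{0\}$, then $h=\varphi\circ\pi$ for a holomorphic function $\varphi$ on $\D$.
\end{lemma}

\begin{proof}
The product $\prod_{i<l}(h(p_i)-h(p_l))^2$, taken over the fibre $\{p_1,p_2,p_3\}$ of $\pi$, is a holomorphic function on $\D\setminus\{0\}$. It is bounded near $0$ and vanishes at the endpoints of the slits, so it vanishes identically. The surface of ordered fibres is connected, so one of the functions $h(p_i)-h(p_l)$ vanishes identically on it. By the action of $\mathfrak S_3$, all of them do. Hence $h=\varphi\circ\pi$, where $\varphi$ is the mean of $h$ over the fibres, and the singularity of $\varphi$ at $0$ is removable.
\end{proof}

In what follows, factors of dimension $m=0$ are to be ignored.

\begin{lemma}\label{lem:core}
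Let $0<\delta\le1$, let $P\subset\C^m$ be an open polydisc, and let $\Psi\colon\D(0,\delta)\times P\to\C^{m+1}$ be a holomorphic map whose Jacobian determinant is not identically zero. Set $O=\pi^{-1}(\D(0,\delta)\setminus\{0\})\times P\subset S_\infty\times P$. There is no sequence of holomorphic maps $(z_k,w_k)$, with values in $\C^{m+1}\times\C$, such that on every relatively compact open subset of $O$ the maps are defined and injective for large $k$, and $z_k(p,s)\to\Psi(\pi(p),s)$ uniformly.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence. Choose $s_0\in P$ such that the Jacobian determinant of $\Psi$ is not identically zero on $\D(0,\delta)\times\{s_0\}$. It has no zeros on $\overline U_j\times\{s_0\}$ for large $j$. Moreover, some component $\varphi$ of $\Psi(\cdot,s_0)$ is nonconstant. Since $\varphi'(x)=ax^\nu(1+O(x))$ with $a\neq0$ and $16^{-j}/4^{-j}\to0$, the quotient $\varphi'/\varphi'(4^{-j})$ has positive real part on $\overline U_j$ for large $j$. Then $\varphi$ is injective on $\overline U_j$. Fix a large $j$. The map $\Psi$ is biholomorphic on a neighbourhood of $\overline U_j\times\{s_0\}$.

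On a fixed neighbourhood of $\pi^{-1}(\overline U_j)\times\{s_0\}$ we may therefore write $\Psi^{-1}\circ z_k=(x_k,s_k)$ for large $k$, where $x_k(p,s)\to\pi(p)$ and $s_k(p,s)\to s$ uniformly. For $p\in\pi^{-1}(\overline U_j)$, the equation $s_k(p,s)=s_0$ has a unique solution $s=\sigma_k(p)$ near $s_0$. It depends holomorphically on $p$, and $\sigma_k\to s_0$ uniformly. On the graph of $\sigma_k$ we have $z_k=\Psi(x_k,s_0)$, so the map
\[
	p\longmapsto\big(x_k(p,\sigma_k(p)),\,w_k(p,\sigma_k(p))\big)
\]
is injective on $\pi^{-1}(U_j)$. Its first component converges uniformly to $\pi$. Since $\pi^{-1}(U_j)\to U_j$ is a rescaled copy of $T\to\D$, this contradicts Lemma \ref{lem:test}.
\end{proof}

Now let $W_0$ be a connected Riemann surface containing three coordinate discs with disjoint compact closures, which we identify with $S_0$. For $k\in\N\cup\{\infty\}$, let $W_k$ be the surface obtained by replacing $S_0$ with $S_k$. All these surfaces are connected, and they all contain the connected open set
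\[
	W=W_0\setminus\pi^{-1}\big(\overline{\D(0,\tfrac12)}\big).
\]
Fix a closed coordinate disc $K\subset W$. Derivatives on $K$ are taken in its coordinate. For $n,k\in\N$ we consider two kinds of maps.

\smallskip
\noindent{\rm (A$_n$)} Holomorphic maps $(z,w)\colon W_k\to\C^2$ which are injective on $S_k$, such that $z$ omits $0$ and $1$, $\max_K|z|\le n$, and $\max_K|z'|\ge1/n$.

\smallskip
\noindent{\rm (B$_n$)} Injective holomorphic maps $f\colon W_k\times\D^m\to\C^e$, where $0\le m$ and $m+2\le e\le n$, with the following properties:
\begin{enumerate}[\rm (a)]
\item $|f|\le n$.
\item Some minor of order $m+1$ of the Jacobian matrix of $f$ has modulus at least $1/n$ at some point of $K\times(\frac12\overline\D)^m$.
\item For each $a$ in the image of $f$ there is a coordinate projection $L\colon\C^e\to\C^{m+2}$ such that $|u-v|\le n|Lu-Lv|$ for all points $u,v$ of the image at distance less than $1/n$ from $a$.
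\end{enumerate}

\begin{proposition}\label{pr:obs}
Given $W_0$, $K$, and $n$, there is a $k\in\N$ such that $W_k$ carries no map of kind {\rm (A$_n$)} and no map of kind {\rm (B$_n$)}.
\end{proposition}

\begin{proof}
If not, one of the two kinds occurs for infinitely many $k$. We pass to subsequences without changing the notation.

\smallskip
\noindent{\em Case 1: The maps $(z_k,w_k)$ are of kind {\rm (A$_n$)}.} By Montel's theorem and the bound on $K$, the functions $z_k$ are locally uniformly bounded on $W$. In particular, they are uniformly bounded on the three circles over $|x|=\frac34$. By the maximum principle, they are uniformly bounded on the part of $S_k$ over $\D(0,\frac34)$. So we may assume that $z_k$ converges locally uniformly on $W_\infty$ to a holomorphic function $z$. Lemma \ref{lem:Myrberg} gives $z=\varphi\circ\pi$ on $S_\infty$. Since $\max_K|z'|\ge1/n$ and $W_\infty$ is connected, $\varphi$ is nonconstant. This contradicts Lemma \ref{lem:core} with $m=0$ and $\Psi=\varphi$.

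\smallskip
\noindent{\em Case 2: The maps $f_k$ are of kind {\rm (B$_n$)}.} We may assume that $m$ and $e$ are fixed and, by (a), that $f_k$ converges locally uniformly on $W_\infty\times\D^m$ to a bounded map $f$. By (b) and connectedness, $f$ has rank $m+1$ on a dense open set. Applying Lemma \ref{lem:Myrberg} for each $s\in\D^m$, we get
\[
	f(p,s)=\Phi(\pi(p),s)\quad\text{on }S_\infty\times\D^m.
\]
Here $\Phi$ is the mean of $f$ over the fibres. It is bounded and holomorphic on $(\D\setminus\{0\})\times\D^m$, so it extends holomorphically to $\D^{m+1}$.

Choose $\delta>0$ and a polydisc $P\subset\D^m$ such that the set $\Phi(\D(0,\delta)\times P)$ has diameter less than $1/(2n)$. Let $O$ be as in Lemma \ref{lem:core} and fix a point $o\in O$. We may assume that the projection $L$ given by (c) for $f_k$ and $a=f_k(o)$ is independent of $k$. On any relatively compact subset of $O$ we have $|f_k-f_k(o)|<1/n$ for large $k$. Hence $L\circ f_k$ is injective there, and in the limit
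\[
	|\Phi(u)-\Phi(v)|\le n\,|L\Phi(u)-L\Phi(v)|,\qquad u,v\in\D(0,\delta)\times P.
\]
It follows that $L\circ\Phi$ has the same rank as $\Phi$ at each point of $\D(0,\delta)\times P$. So some $m+1$ of its components form a map $\Psi$ whose Jacobian determinant is not identically zero. Let $z_k$ consist of the corresponding components of $L\circ f_k$, and let $w_k$ be the remaining one. This sequence contradicts Lemma \ref{lem:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Let $M\to\C$ be the slit covering which has the slits of $T$ in $\D$ and, for each $l\in\N$, a translate of the slits of $S_{k_l}$ in $\D(3l,1)$. It is connected and has infinite genus. Let $K$ be the disc in sheet $1$ over $\overline{\D(-2,\frac12)}$.

The integers $k_l$ are chosen recursively. Given $k_1,\ldots,k_{l-1}$, let $W_0$ be the covering of $\D(0,3l+2)$ defined by the slits already placed, and let $S_0$ be its part over $\D(3l,1)$. Put $C_l=l\max\{\Theta(x)\colon|x|\le3l+2\}$. Take $k_l$ from Proposition \ref{pr:obs} for an integer $n\ge\max\{3,2lC_l\}$.

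Suppose that $(z,w)\colon M\to\C^2$ is injective and holomorphic, and that $z/(\Theta\circ\pi)$ is bounded. The function $z$ is nonconstant, since otherwise $w$ would be injective and $M$ would be planar. For large $l$ we thus have $|z|\le l\,\Theta\circ\pi$ and $\max_K|z'|\ge1/l$. On $W_{k_l}=\pi^{-1}(\D(0,3l+2))$ the map $(2+z/(2C_l),w)$ is then of kind (A$_n$), which is impossible. The same argument applies to $w$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We shall enlarge a bordered surface by two operations. The first pushes its boundary through a labyrinth towards the sphere.

\begin{lemma}\label{lem:collar}
Let $d\in\{2,3\}$, $r,r'\in(0,1)$, and $\epsilon>0$. Let $N$ be a compact bordered Riemann surface and $F\colon N\to\B_d$ a holomorphic map with $|F|>r$ on $\sfb N$. In any given neighbourhood of $N$ there is a collar extension $N^+$ of $N$ with a holomorphic immersion $F^+\colon N^+\to\B_d$, injective if $d=3$, such that:
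\begin{enumerate}[\rm (i)]
\item $|F^+-F|<\epsilon$ on $N$.
\item $|F^+|>r$ on $N^+\setminus\mathring N$, and $|F^+|>r'$ on $\sfb N^+$.
\item Every path from $N$ to $\sfb N^+$ has $F^+$-image of length at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose numbers $\max_N|F|<s<s'<1$ with $s'>r'$, and let $\Lambda$ be given by Lemma \ref{lem:lab}. The set $L=r\overline\B_d\cup\Lambda$ is polynomially convex. Take an open collar neighbourhood $R$ of $N$, inside the given neighbourhood, such that $F$ is holomorphic on $R$ and $r<|F|<s$ on $R\setminus\mathring N$. Lemma \ref{lem:FR} yields a proper holomorphic map $\wt F\colon R\to\C^d$ with $|\wt F-F|<\epsilon$ and $|\wt F|<s$ on $N$, and with $\wt F(R\setminus\mathring N)\cap L=\emptyset$.

Let $t\in(s',1)$ be a regular value of $|\wt F|$, and let $N^+$ be the component of $\{|\wt F|\le t\}$ containing $N$. It is compact and smoothly bounded. By the maximum principle, $R\setminus N^+$ has no relatively compact components. Since $R\setminus N$ consists of annuli, $N^+$ is a collar extension of $N$.

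By general position, $\wt F$ can be approximated uniformly near $N^+$ by a holomorphic immersion $F^+$, injective if $d=3$. For a close approximation, (i) holds, $F^+(N^+)\subset\B_d$, $|F^+|<s$ on $N$, $|F^+|>s'$ on $\sfb N^+$, and $F^+(N^+\setminus\mathring N)\cap L=\emptyset$. This gives (ii). The image of a path as in (iii) contains a subpath which crosses the shell $s'\overline\B_d\setminus s\B_d$ and avoids $\Lambda$, so (iii) follows from Lemma \ref{lem:lab}.
\end{proof}

The second operation attaches a branched covering of a disc. We use the following two coverings $\pi\colon Z\to\D(0,4)$, each with critical values $\pm2$:
\[
	Z^{\rm a}=\{t\in\C^*\colon|t+t^{-1}|<4\},\qquad Z^{\rm d}=\{t\in\C\colon|t^3-3t|<4\},
\]
where $\pi$ is the function inside the modulus. The surface $Z^{\rm a}$ is an annulus. The surface $Z^{\rm d}$ is a disc whose part over $\D$ is a copy of $S_0$. If that part is replaced with $S_k$, $k\ge1$, we get a surface with one boundary curve which, by the Riemann--Hurwitz formula, has positive genus.

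Let $N$ be a compact bordered Riemann surface, $R$ an open collar neighbourhood of $N$, and $\Gamma$ a component of $\sfb N$. In the annulus of $R\setminus N$ adjacent to $\Gamma$, take a closed disc $\Delta$ with a holomorphic coordinate $x\colon\Delta\to\overline{\D(0,4)}$. Take also an open collar neighbourhood $V\subset R$ of $N$ such that $V\cap\Delta=\{\Re x>3\}$ and $\sfb V$ meets $\sfb\Delta$ transversely. Let $Z$ be $Z^{\rm a}$ or $Z^{\rm d}$, regarded as a covering of $\mathring\Delta$. It is trivial over $H=V\cap\mathring\Delta$. Glue $V$ to $Z$ by identifying $H$ with one component of $\pi^{-1}(H)$.

The result is an open Riemann surface $Q$, homeomorphic to the interior of the boundary connected sum of $N$ and $\overline Z$ along $\Gamma$. It comes with a holomorphic map
\begin{equation}\label{eq:h}
	h\colon Q\to R,\qquad h|_N=\mathrm{Id},\qquad h(Q\setminus\mathring N)\subset R\setminus\mathring N,
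\end{equation}
given by the inclusion on $V$ and by $\pi$ on $Z$. The key point is that, when $Z=Z^{\rm d}$, the map $h$ remains defined and satisfies \eqref{eq:h} after $S_0$ is replaced with $S_k$, however large $k$ is.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Sigma$ be the given surface. It has an exhaustion $\Sigma_0\Subset\Sigma_1\Subset\cdots$ by compact bordered surfaces, where $\Sigma_0$ is a disc and each $\Sigma_j$ is, up to collars, the boundary connected sum of $\Sigma_{j-1}$ with an annulus or with a one-holed torus. This is obtained by refining an exhaustion all of whose boundary curves are dividing; see \cite[Chapter I]{AS}. Call $j$ an {\em annulus step} or a {\em torus step} accordingly. There are infinitely many torus steps, since $\Sigma$ has infinite genus.

Fix numbers $0<r_0<r_1<\cdots$ tending to $1$. Let $M_0$ be a closed disc and $K\subset\mathring M_0$ a smaller closed disc. Choose linear embeddings $F_0\colon M_0\to\B_3$ and $G_0\colon M_0\to\B_2$ with $|F_0|,|G_0|>r_0$ on $\sfb M_0$. We construct compact bordered Riemann surfaces $M_0\Subset M_1\Subset\cdots$, holomorphic embeddings $F_j\colon M_j\to\B_3$, and holomorphic immersions $G_j\colon M_j\to\B_2$, with the following properties for all $j\in\N$. The number $\epsilon_j>0$ may be chosen freely at the beginning of step $j$.
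\begin{enumerate}[\rm (1$_j$)]
\item $F_j$ and $G_j$ are $\epsilon_j$-close to $F_{j-1}$ and $G_{j-1}$ in the $C^1$ topology on $M_{j-1}$.
\item $|F_j|,|G_j|>r_{j-1}$ on $M_j\setminus\mathring M_{j-1}$, and $|F_j|,|G_j|>r_j$ on $\sfb M_j$.
\item Every path from $M_{j-1}$ to $\sfb M_j$ has images of length at least $2$ under both $F_j$ and $G_j$.
\item $M_j$ arises topologically from $M_{j-1}$ as $\Sigma_j$ does from $\Sigma_{j-1}$, except that a one-holed torus is replaced with a one-holed surface of positive genus. In particular, the boundary curves of $M_j$ correspond to those of $\Sigma_j$.
\item If $j$ is a torus step, then $M_j$ contains an open set $W_k\supset K$ as in Section \ref{sec:obs}, with $S_k\cap M_{j-1}=\emptyset$, which carries no map of kind (A$_j$) or (B$_j$).
\end{enumerate}

Suppose that $M_{j-1}$, $F_{j-1}$, and $G_{j-1}$ have been found. Choose an open collar neighbourhood $R$ of $M_{j-1}$ on which both maps are holomorphic with values in the open balls, and such that their norms exceed $r_{j-1}$ on $R\setminus\mathring M_{j-1}$. Perform the second operation along the boundary curve prescribed by (4$_j$), using $Z^{\rm a}$ at an annulus step and $Z^{\rm d}$ at a torus step. Choose a compact bordered surface $N\subset Q$ such that $Q\setminus N$ consists of annuli and $\mathring N$ contains $M_{j-1}\cup\pi^{-1}(\overline\D)$.

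At a torus step, apply Proposition \ref{pr:obs} with $W_0=\mathring N$ and $n=j$. Replace $S_0$ with the resulting $S_k$, keeping the names $N$, $Q$, and $h$. This secures (5$_j$).

By \eqref{eq:h}, the maps $F=F_{j-1}\circ h$ and $G=G_{j-1}\circ h$ are holomorphic on $N$ and extend $F_{j-1}$ and $G_{j-1}$. They take values in the open balls and have norm greater than $r_{j-1}$ on $N\setminus\mathring M_{j-1}$. Apply Lemma \ref{lem:collar} to $F$ with $r=r_{j-1}$ and $r'=r_j$. Take the collar extension $N^+$ so thin that $G$ is holomorphic on it and $r_{j-1}<|G|<1$ on $N^+\setminus\mathring N$. Call the new map $F_j$.

Next apply Lemma \ref{lem:collar} to $G$ on $N^+$, with the same $r$ and $r'$. Take the collar extension $M_j$ of $N^+$ so thin that $F_j$ is still a holomorphic embedding of $M_j$ and $r_j<|F_j|<1$ on $M_j\setminus\mathring N^+$. Call the new map $G_j$. Properties (3$_j$) and (4$_j$) are clear. Since $M_{j-1}\subset\mathring N$, properties (1$_j$) and (2$_j$) hold if both approximations are close enough. This completes the recursion.

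Set $M=\bigcup_jM_j$. By (4$_j$), there is a homeomorphism between the spaces of ends of $M$ and $\Sigma$ that matches the nonplanar ends. Both surfaces are orientable and have infinite genus. They are therefore homeomorphic \cite{Richards}, hence diffeomorphic, and $M$ defines a complex structure on $\Sigma$. It remains to check (i)--(iii).

\smallskip
\noindent{\em Condition {\rm (i)}.} Being an embedding or an immersion of a compact surface is a $C^1$-open condition. So, if the $\epsilon_j$ decrease fast enough, $F_j$ and $G_j$ converge locally uniformly on $M$ to an injective holomorphic immersion $F$ and a holomorphic immersion $G$. We can also ensure, for every $j$, that the norms of $F$ and $G$ exceed $r_{j-1}$ on $M_j\setminus\mathring M_{j-1}$, and that $|dF|\ge\frac12|dF_j|$ and $|dG|\ge\frac12|dG_j|$ on $M_j$. The limits have norm at most $1$, so by the maximum principle they map into $\B_3$ and $\B_2$. They are proper because $r_j\to1$. A divergent path in $M$ crosses $M_j\setminus\mathring M_{j-1}$ for all large $j$, and by (3$_j$) each crossing contributes at least $1$ to the length of either image. Thus $F$ and $G$ are complete.

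\smallskip
\noindent{\em Condition {\rm (ii)}.} Let $(z,w)$ be injective outside a compact set, and suppose that $z$ omits two values. After an affine change of $z$ we may assume that these are $0$ and $1$. The complement of a compact set in $M$ is not planar, so $w$ is not injective on it, and hence $z$ is nonconstant. For every sufficiently large torus step $j$, the restriction of $(z,w)$ to the set $W_k$ in (5$_j$) is then of kind (A$_j$). This is a contradiction. The same argument applies to $w$.

\smallskip
\noindent{\em Condition {\rm (iii)}.} Let $f\colon M\times\D^m\to X$ be injective and holomorphic, with relatively compact image. Regard $X$ as a closed submanifold of some $\C^e$; then $f$ is bounded. Being injective, $f$ has rank $m+1$ on a dense open set, and so at some point of $K\times(\frac12\overline\D)^m$. Near each of its points, $X$ is a Lipschitz graph over a coordinate subspace of dimension $m+2$. The closure of the image of $f$ is compact, so along it the sizes of these neighbourhoods and the Lipschitz constants can be taken uniform. Hence, for every sufficiently large torus step $j$, the restriction of $f$ to $W_k\times\D^m$ is of kind (B$_j$). This contradicts (5$_j$) and completes the proof.
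\end{proof}

\end{document}
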